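# Exact minimax risk in functional regression for general exponential families

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of the slope function when the canonical parameter of an exponential family depends linearly on a random curve. Dou, Pollard and Zhou found the minimax rate for Gaussian curves with separated eigenvalues of order $k^{-\alpha}$ and slope coefficients $O(k^{-\beta})$, where $\beta>(\alpha+3)/2$. We find the minimax risk up to a factor $1+o(1)$, both with and without separation. The results hold for all $\alpha>1$ and $\beta>1/2$, and for every nondegenerate family with natural parameter space $\mathbb R$. Separation does not affect the rate, but it changes the constant. Without separation, the constant is attained by one fully adaptive estimator. That estimator also satisfies an oracle inequality, and attains the rate, when Gaussianity is replaced by a fourth moment condition.

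## 1. Introduction

Regression of a scalar on a random curve is a basic problem of functional data analysis. Estimating the slope is an ill-posed inverse problem whose operator, the covariance of the curve, is itself unknown. Hall and Horowitz (2007) found the minimax rate in the linear model. Dou, Pollard and Zhou (2012), hereafter DPZ, extended it to exponential families.

The data are $n$ independent copies $(y_i,X_i)$ of a pair $(y,X)$ with law $f$. The curve $X\in L^2=L^2[0,1]$ has mean $\mu$ and covariance operator $K$, with eigenvalues $\theta_1\ge\theta_2\ge\cdots$ and eigenfunctions $\phi_k$. Given $X$, the response has distribution $Q_\lambda$, where
$$
dQ_\lambda/dQ_0=\exp(\lambda y-\psi(\lambda)),\qquad \lambda=a+\langle X,B\rangle .
$$
We estimate $B$ under the loss $\|\widehat B-B\|^2$.

DPZ obtained the rate $n^{(1-2\beta)/(\alpha+2\beta)}$. Their upper bound holds in probability, for an estimator tuned with $\alpha$ and $\beta$. It requires Gaussian curves, two growth conditions on $\psi$, the inequality $\beta>(\alpha+3)/2$, and a lower bound on the eigenvalue spacings. They suggested that the spacing condition, and the link between $B$ and the eigenfunctions of $K$, are artifacts of their proof.

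We use three classes $\mathcal P\supset\mathcal F\supset\mathcal F_{\rm sp}$, defined in Section 2. The class $\mathcal F_{\rm sp}$ is that of DPZ, with any $\beta>1/2$ allowed. Deleting the spacing condition gives $\mathcal F$. The class $\mathcal P$ requires neither Gaussianity, nor a lower bound on the eigenvalues, nor any link between $B$ and $K$.

The estimator $\widehat B$ of Section 3 depends only on the data and on $\psi$. Put
$$\mathcal N(t)=\sum_k\frac{\theta_k}{\theta_k+t},\qquad \ell=\exp\sqrt{\log n}=n^{o(1)}.$$

**Theorem 1 (Oracle inequality).** *There is a constant $C$ such that, for all large $n$ and all $f\in\mathcal P$,*
$$
E_f\|\widehat B-B\|^2\le C\inf_{0<t\le1}\Big\{\|1_{[0,t]}(K)B\|^2+\frac{\mathcal N(t)+\ell^3}{nt}\Big\}.
$$
*In particular, for every $\beta>1/2$ the risk is $O(n^{(1-2\beta)/(\alpha+2\beta)})$, uniformly over the members of $\mathcal P$ that satisfy conditions* (K) *and* (B) *of Section 2.*

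Let $\mathcal F_*$ stand for $\mathcal F$ or $\mathcal F_{\rm sp}$, with radius $R$, and let $\mathcal R_n(\mathcal F_*)$ be its minimax risk. Define
$$
r_*=\inf_{f\in\mathcal F_*}E_f\ddot\psi(\lambda),\qquad p=\alpha+2\beta,\qquad m=(nRr_*)^{1/p},\qquad \rho_n=R^2m^{1-2\beta}.
$$
Lemma 1 shows that $0<r_*<\infty$. For $\Lambda>1$ put
$$
\Phi(u,v)=\Big\{\Big(\int_u^v x^{-2\beta}dx\Big)^{-1}+\frac1{(v-u)u^\alpha}\Big\}^{-1},\qquad \mathsf C(\Lambda)=\sup\sum_i\Phi(u_i,v_i).
$$
The supremum is over finite families of disjoint intervals $(u_i,v_i]$ with $0<u_i<v_i\le\Lambda u_i$.

**Theorem 2 (Exact risk without spacing).** *For all $\alpha>1$, $\beta>1/2$ and $R>1$,*
$$
\lim_n\rho_n^{-1}\mathcal R_n(\mathcal F)=\lim_n\rho_n^{-1}\sup_{f\in\mathcal F}E_f\|\widehat B-B\|^2=\mathsf C(R^{2/\alpha}).
$$
*This constant is finite and at least*
$$\mathsf C_0=\frac{\pi}{p\sin(\pi(\alpha+1)/p)}.$$
*It equals $\mathsf C_0$ if $R^{-2}\ge1-\alpha^2/p^2$, and it tends to infinity with $R$.*

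Let $\nu(\tau)$ be the minimax quadratic risk for estimating $b\in[-\tau,\tau]$ from one $N(b,1)$ observation.

**Theorem 3 (Exact risk with spacing).** *For all $\alpha>1$, $\beta>1/2$ and $R$ such that $\mathcal F_{\rm sp}$ is nonempty,*
$$
\lim_n\rho_n^{-1}\mathcal R_n(\mathcal F_{\rm sp})=\mathsf C_{\rm sp}:=\int_0^\infty x^\alpha\,\nu(x^{-p/2})\,dx .
$$
*The maximal risk of $\widehat B$ over $\mathcal F_{\rm sp}$ is at most $(\mathsf C_0+o(1))\rho_n$, and $\mathsf C_{\rm sp}<\mathsf C_0\le1.25\,\mathsf C_{\rm sp}$.*

The range of exponents cannot be enlarged: $\alpha>1$ is needed for $X\in L^2$, and $\beta>1/2$ for the slopes to be bounded in $L^2$. We do not determine the constant for non-Gaussian curves, and the estimator that attains $\mathsf C_{\rm sp}$ is not adaptive.

The closest earlier result on constants is due to Meister (2011). He obtained Pinsker's constant for ellipsoids in the linear model with normal errors, including the case of an unknown design law. In the linear model, optimal rates without spacing are known for spectral methods (Blanchard and Mücke, 2018; Gupta, Sivananthan and Sriperumbudur, 2024), and Comte and Johannes (2012) obtained adaptive rates. For nonlinear links, Shang and Cheng (2015) studied roughness penalties. Marteau-Ferey et al. (2019) and Beugnot, Mairal and Rudi (2021) bounded the excess risk for self-concordant losses, measuring smoothness relative to the Hessian at the truth. We know of no earlier exact constant for the functional generalized linear model.

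Several ingredients are borrowed. Our estimator combines Le Cam's one-step method with the penalized blockwise Stein rule of Cavalier and Tsybakov (2001). The form of $\mathsf C_{\rm sp}$ comes from the theory of hyperrectangles of Donoho, Liu and MacGibbon (1990). The lower bound in Theorem 2 uses the type of prior introduced by Pinsker (1980). Lemma 4 is a relative form of the classical Hilbert–Schmidt bound for Lipschitz functions of operators. The first part of Lemma 5 is a standard relative perturbation bound (Cardot, Mas and Sarda, 2007; Jirak and Wahl, 2023).

Section 4 proves the upper bounds and Section 5 the lower bounds. The technical lemmas are proved in Section 6.

## 2. Regularity conditions

We assume only that $\psi$ is finite on $\mathbb R$ and that $Q_0$ is not a point mass. Then $\psi$ is smooth and $\ddot\psi>0$. Write $Z=X-\mu$.

**Definition 1.** For $M\ge1$ and $\alpha>1$, the class $\mathcal P=\mathcal P(M,\alpha)$ consists of the laws with
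$$
|a|,\ \|\mu\|,\ \|B\|\le M,\qquad \theta_k\le Mk^{-\alpha},\qquad E\langle Z,v\rangle^4\le M\langle Kv,v\rangle^2\quad\text{for all }v\in L^2 .
$$

**Definition 2.** For $R>1$, $\alpha>1$ and $\beta>1/2$, the class $\mathcal F=\mathcal F(R,\alpha,\beta)$ consists of the laws with $X$ Gaussian, $|a|\le R$, $\|\mu\|\le R$, and:

- **(K)** $R^{-1}k^{-\alpha}\le\theta_k\le Rk^{-\alpha}$.
- **(B)** $B=\sum_kb_k\phi_k$ with $|b_k|\le Rk^{-\beta}$, for some choice of orthonormal eigenfunctions.

Its subclass $\mathcal F_{\rm sp}$ also satisfies:

- **(Sp)** $\theta_k-\theta_{k+1}\ge(\alpha/R)k^{-\alpha-1}$.

Clearly $\mathcal F\subset\mathcal P(M,\alpha)$ for a suitable $M$. Condition (Sp) implies
$$
\theta_j-\theta_k\ge R^{-1}(j^{-\alpha}-k^{-\alpha})\qquad\text{for }j<k. \tag{1}
$$

*Remark.* Condition (B) cannot be replaced by a class of slopes unrelated to $K$. Suppose such a class contains $B_0\ne B_1$. Fix the eigenvalues, let $X$ be centred Gaussian, and choose $\phi_k$ proportional to $B_1-B_0$. As $k\to\infty$, the two values of $\lambda$ remain tight and their difference tends to zero in probability. For fixed $n$, the two laws of the sample therefore merge in total variation. The two-point bound then shows that the minimax risk is at least $\|B_1-B_0\|^2/4$ for every $n$. Theorem 1 quantifies the link that is needed, for each individual pair $(K,B)$.

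## 3. Methodology

Put $L=\log n$, $\delta=1/L$, $n_0=\lceil n/L\rceil$ and $n_1=n-n_0$. Let $T$ be the largest integer in $[1,L]$ such that
$$
L^{-1}\le\ddot\psi(\lambda)\le L,\qquad |\dddot\psi(\lambda)|\le L,\qquad \int e^{|y|}\,dQ_\lambda\le L\qquad\text{for }|\lambda|\le T^2. \tag{2}
$$
By continuity, $T\to\infty$. For the finitely many $n$ with no such integer, put $\widehat B=0$.

We work in $\mathbb R\oplus L^2$, with $x=(1,X)$, $\gamma=(a,B)$ and $\chi=1\{\|x\|\le T\}$. We identify $L^2$ with $\{0\}\oplus L^2$ and extend operators on it by zero.

*Step 1: a pilot.* Let $\widehat\gamma$ be the maximizer of smallest norm, over $\|g\|\le T$, of
$$\sum_{i\le n_0}\chi_i\{y_i\langle x_i,g\rangle-\psi(\langle x_i,g\rangle)\}.$$

*Step 2: one Newton step.* With $\widehat\lambda_i=\langle x_i,\widehat\gamma\rangle$, put
$$
S=\sum_{i>n_0}\chi_i\ddot\psi(\widehat\lambda_i)\,x_i\otimes x_i,\qquad A=S+\ell I,\qquad
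\check\gamma=\widehat\gamma+A^{-1}\sum_{i>n_0}\chi_i\{y_i-\dot\psi(\widehat\lambda_i)\}x_i .
$$

*Step 3: shrinkage.* Let $\widetilde K$ be the unbiased sample covariance of all $n$ curves, with eigenvalues $\widetilde\theta_k$ and eigenfunctions $\widetilde\phi_k$. For $j\in\mathbb Z$, let $P_j$ be its spectral projection for the interval $(e^{(j-1)\delta},e^{j\delta}]$. At most $n$ of these are nonzero. For them, define
$$
v_j=\operatorname{tr}(P_jA^{-1}SA^{-1}),\quad \bar v_j=\operatorname{tr}(P_jA^{-1}),\quad \omega_j=\|P_jA^{-1}P_j\|,\quad \Delta_j=2\delta\bar v_j+\ell^2\omega_j .
$$
Let $\Pi_T$ be the projection onto the ball of radius $T$. The estimator is
$$
\widehat B=\Pi_T\sum_j\Big(1-\frac{v_j+2\Delta_j}{\|P_j\check\gamma\|^2}\Big)_+P_j\check\gamma .
$$

The pilot has prediction error $n^{-1/4}$, up to logarithms, with no smoothness assumption. The Newton step squares this error, so the bias from nonlinearity is comparable to the noise in a single coordinate. Step 3 groups eigenfunctions by the size of their eigenvalues and so does not need to distinguish close ones.

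## 4. Proofs of the upper bounds

### 4.1. Technical lemmas

Throughout, $n$ is large and all bounds are uniform over the class considered. Constants may depend on $\psi$, on the parameters of the class, and on quantities described as fixed. We use $L^{O(1)}=o(\ell)$ without comment. The norm $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm.

For $f\in\mathcal F_*$ put $\tau_k=Rk^{-\beta}$, $\sigma_k^2=Rk^\alpha/(nr_*)$ and $s_k^2=1/(nr_*\theta_k)$. Then
$$
\tau_k^2=\frac{\rho_n}m\Big(\frac km\Big)^{-2\beta},\qquad s_k^2\le\sigma_k^2=\frac{\rho_n}m\Big(\frac km\Big)^{\alpha}. \tag{3}
$$

Let $\Gamma=E(x\otimes x)$ and $\bar H=E(\chi\ddot\psi(\lambda)\,x\otimes x)$. Define $H$ on $L^2$ by
$$\langle Hv,v\rangle=\min_{c\in\mathbb R}\langle\bar H(c,v),(c,v)\rangle .$$

**Lemma 1.** (i) *On $\mathcal P$, we have $E(\chi\,x\otimes x)\ge\Gamma/2$, $\bar H\ge c\Gamma$ and $H\ge cK$, for some $c>0$.*

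(ii) *The infimum $r_*$ is attained, and $0<r_*\le\ddot\psi(0)$.*

(iii) *On $\mathcal F_*$, for each fixed $C'$,*
$$\sum_{k\le C'm}\big(\langle\phi_k,(nH+I)^{-1}\phi_k\rangle-s_k^2\big)_+=o(\rho_n).$$

Let $\mathcal A$ be the $\sigma$-field generated by all the $X_i$ and by $y_1,\dots,y_{n_0}$. Put $\varepsilon_i=y_i-\dot\psi(\lambda_i)$ and
$$
S^0=\sum_{i>n_0}\chi_i\ddot\psi(\lambda_i)\,x_i\otimes x_i,\qquad \zeta=A^{-1}\sum_{i>n_0}\chi_i\varepsilon_ix_i,\qquad \zeta'=\check\gamma-\gamma-\zeta .
$$
Given $\mathcal A$, the vector $\zeta$ has mean zero and covariance $A^{-1}S^0A^{-1}$.

**Lemma 2.** *Let $f\in\mathcal P$. The vector $\zeta'$ is $\mathcal A$-measurable. There is an event $\Omega_0\in\mathcal A$, of probability at least $1-n^{-2}$, on which $\pm(S^0-S)\le\delta A$, $\|A^{1/2}\zeta'\|^2\le\ell L^{O(1)}$, and*
$$
\langle v,A^{-1}v\rangle\le(1+C\delta)\langle v,(nH+I)^{-1}v\rangle\le C\langle v,(nK+I)^{-1}v\rangle\qquad\text{for all }v\in L^2. \tag{4}
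$$

**Lemma 3.** *Let $f\in\mathcal P$. On an event $\Omega_0'\subset\Omega_0$ of probability at least $1-2n^{-2}$, for all numbers $h_j\in[0,1]$,*
$$
\|\widehat B-B\|^2\le(1+2\delta)\Big\|B-\sum_jh_jP_jB\Big\|^2+\sum_j(h_j^2\bar v_j+12h_j\Delta_j).
$$

Call $h:[0,\infty)\to[0,1]$ a *$(t,D)$-filter* if it vanishes on $[0,t]$ and is $D$-Lipschitz as a function of the logarithm of its argument. Let $g_t$ be the $(t,2)$-filter that equals $1$ on $[2t,\infty)$ and is linear in the logarithm on $[t,2t]$. By (4), every $(t,D)$-filter satisfies, on $\Omega_0$,
$$
\|A^{-1/2}h(K)\|^2\le \frac C{nt},\qquad \|A^{-1/2}h(K)\|_{\rm HS}^2\le \frac{C\mathcal N(t)}{nt}, \tag{5}
$$
with $C$ independent of $D$.

**Lemma 4.** *Fix $D$, and let $f\in\mathcal P$ and $t>0$. There are an event $\Omega_1$ and random variables $Y_0,Y_1\ge0$, determined by the curves, with*
$$
P(\Omega_1^c)+EY_0\le \frac{C\mathcal N(t)^2}n,\qquad EY_1\le Cn^{1/\alpha-1}\frac{\mathcal N(t)}{nt},
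$$
*and the following properties. On $\Omega_1$ we have $\frac12(K+t)\le\widetilde K+t\le\frac32(K+t)$. Every $(t,D)$-filter satisfies*
$$
\|h(\widetilde K)-h(K)\|_{\rm HS}^2\le Y_0\ \text{ on }\Omega_1,\qquad \|A^{-1/2}\{h(\widetilde K)-h(K)\}\|_{\rm HS}^2\le Y_1\ \text{ on }\Omega_0\cap\Omega_1 .
$$

**Lemma 5.** *Let $f\in\mathcal F_{\rm sp}$ and $k<n$. Choose the sign of $\widetilde\phi_k$ so that $\langle\widetilde\phi_k,\phi_k\rangle\ge0$, and put $\widetilde b_k=\langle B,\widetilde\phi_k\rangle$. Then*
$$
E\|\widetilde\phi_k-\phi_k\|^2\le Ck^2L^2/n,\qquad E(\widetilde b_k-b_k)^2=\sum_jb_j^2\,E\langle\widetilde\phi_k-\phi_k,\phi_j\rangle^2 .
$$

**Lemma 6.** *The function $\mathsf C$ is finite, nondecreasing, continuous and unbounded on $(1,\infty)$. It satisfies $\mathsf C(\Lambda)\ge\mathsf C_0$, with equality if $1-\Lambda^{-\alpha}\le\alpha^2/p^2$.*

### 4.2. Proof of Theorem 1

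We prove a sharper inequality, which also gives the upper bound in Theorem 2.

**Proposition 1.** *Fix $D\ge2$. For $f\in\mathcal P$, $t\in[1/n,1]$ and every $(t,D)$-filter $h$,*
$$
E\|\widehat B-B\|^2\le(1+C\delta)\Big\{\|B-h(K)B\|^2+\operatorname{tr}\big[h(K)^2(nH+I)^{-1}\big]\Big\}+C\,\frac{\delta\mathcal N(t)+\ell^3}{nt}.
$$

*Proof.* Apply Lemma 4 at level $t/4$, noting that $\mathcal N(t/4)\le4\mathcal N(t)$. Write $g=g_{t/4}$ and $V=\mathcal N(t)/(nt)$.

The loss never exceeds $(T+M)^2$, so the complement of $\Omega_0'$ contributes $O(1/n)$ to the risk. On $\Omega_0'$ the loss is at most $2M^2$, by Lemma 3 with all $h_j=0$. Hence $\Omega_0'\setminus\Omega_1$ contributes $O(\mathcal N(t)^2/n)$.

On $\Omega_0'\cap\Omega_1$, let $h_j$ be the supremum of $h$ over the interval defining $P_j$. On that interval $h\le h_j\le h+D\delta$, and $g=1$ there if $h_j>0$. Since $\|\widetilde K\|\le C$ and $t\ge1/n$, only $O(L^2)$ nonzero blocks have $h_j>0$.

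The bias term of Lemma 3 satisfies
$$
\Big\|B-\sum h_jP_jB\Big\|\le\|B-h(\widetilde K)B\|\le\|B-h(K)B\|+MY_0^{1/2}.
$$
For the variance terms, (5) gives
$$
\begin{aligned}
\sum_j(h_j^2+24\delta h_j)\bar v_j&\le\|A^{-1/2}h(\widetilde K)\|_{\rm HS}^2+C\delta\|A^{-1/2}g(\widetilde K)\|_{\rm HS}^2\\
&\le\big(\|A^{-1/2}h(K)\|_{\rm HS}+Y_1^{1/2}\big)^2+C\delta(V+Y_1).
\end{aligned}
$$
If $h_j>0$, then $P_j=g(\widetilde K)P_j$, so
$$\omega_j\le2\|A^{-1/2}g(K)\|^2+2\|A^{-1/2}\{g(\widetilde K)-g(K)\}P_j\|_{\rm HS}^2 .$$
Summing gives $\sum h_j\omega_j\le CL^2/(nt)+2Y_1$.

Now use (4) and the inequality $(u+v)^2\le(1+\delta)u^2+2Lv^2$. This produces the main term of the proposition, with an expected remainder of order
$$
\delta V+\frac{\ell^2L^2}{nt}+\ell^2EY_1+\frac{L\mathcal N(t)^2}n .
$$
The third term is $O(\delta V)$ because $\alpha>1$. The fourth equals $Lt\mathcal N(t)V$, so it is at most $\delta V$ unless $t\mathcal N(t)>\delta^2$. In that case the bound $\mathcal N(t)\le Ct^{-1/\alpha}$ forces $\mathcal N(t)\le L^{O(1)}$, and the fourth term is at most $\ell^3/(nt)$. ∎

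For $t\ge2/n$, the inequality of Theorem 1 follows by taking $h=g_{t/2}$ and using $H\ge cK$. For $t<2/n$ it is trivial, since $\ell^3/(nt)\ge(T+M)^2$.

Under (K) and (B), take $t=n^{-\alpha/p}$. The bias is $O(n^{(1-2\beta)/p})$ and $\mathcal N(t)+\ell^3=O(n^{1/p})$. This gives the stated rate. ∎

### 4.3. The upper bound in Theorem 2

Let $f\in\mathcal F_*$. For fixed $D$ and $t\asymp m^{-\alpha}$, Proposition 1 and Lemma 1(iii) give, for every $(t,D)$-filter,
$$
E\|\widehat B-B\|^2\le(1+o(1))\sum_k\big\{(1-h(\theta_k))^2\tau_k^2+h(\theta_k)^2s_k^2\big\}+o(\rho_n). \tag{6}
$$
We choose $h$ by averaging optimal blockwise constants over shifts of a grid. Fix $\eta\in(0,1)$ and $z_0>0$, and define
$$
J(z)=\{k:\ z<\log(m^\alpha\theta_k)\le z+\eta\},\qquad \tau^2(J)=\sum_{k\in J}\tau_k^2,\qquad s^2(J)=\sum_{k\in J}s_k^2 .
$$
If $J=J(z)$ is nonempty and $z\ge-z_0$, put $c(z)=\tau^2(J)/\{\tau^2(J)+s^2(J)\}$. Otherwise put $c(z)=0$. Set
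$$
h(\theta)=\frac1\eta\int_{\log(m^\alpha\theta)-\eta}^{\log(m^\alpha\theta)}c(z)\,dz .
$$
This is an $(e^{-z_0}m^{-\alpha},1/\eta)$-filter. Let
$$F(z)=(1-c(z))^2\tau^2(J(z))+c(z)^2s^2(J(z)).$$
By Jensen's inequality, the sum in (6) is at most
$$\frac1\eta\int F(z)\,dz\le\sup_z\sum_{i\in\mathbb Z}F(z+i\eta).$$

For fixed $z$, the sets $J(z+i\eta)$ partition the indices into runs. By (K), the runs with $z+i\eta<-z_0$ contribute at most $Ce^{-z_0(2\beta-1)/\alpha}\rho_n$ in total, with $C$ independent of $\eta$ and $z_0$.

Each other run $J=\{j+1,\dots,k\}$ contributes $\{1/\tau^2(J)+1/s^2(J)\}^{-1}$. Since $\theta_{j+1}\le e^\eta\theta_k$, condition (K) gives
$$k\le\Lambda e^\eta(j+1),\qquad \Lambda=R^{2/\alpha}.$$
The runs with $j<\sqrt m$ therefore contribute at most $\sum_{k\le C\sqrt m}\sigma_k^2=o(\rho_n)$. For the remaining runs put $u=j/m$ and $v=k/m$. By (3),
$$
\tau^2(J)\le\rho_n\int_u^vx^{-2\beta}dx,\qquad s^2(J)\le e^{2\eta}\rho_n(v-u)u^\alpha,\qquad v\le\Lambda e^{2\eta}u .
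$$
Together they contribute at most $e^{2\eta}\mathsf C(\Lambda e^{2\eta})\rho_n$. Let $n\to\infty$, then $z_0\to\infty$ and $\eta\to0$. Lemma 6 gives the upper bound and the stated properties of the constant. ∎

On $\mathcal F_{\rm sp}$, inequality (1) and $\theta_{j+1}-\theta_k\le\eta\theta_{j+1}$ give the stronger bound $k\le(1+O(\eta))(j+1)$. The same proof then yields the constant $\mathsf C_0$, as claimed in Theorem 3.

### 4.4. The upper bound in Theorem 3

We use the following facts about the bounded normal mean (Casella and Strawderman, 1981; Donoho, Liu and MacGibbon, 1990). There is a symmetric, finitely supported least favourable prior on $[-\tau,\tau]$, whose posterior mean is minimax. The function $\nu$ is continuous and increasing, and
$$\nu(\tau)<\frac{\tau^2}{1+\tau^2}\le1.25\,\nu(\tau).$$
Since $\mathsf C_0=\int_0^\infty x^\alpha(1+x^p)^{-1}dx$, this proves the comparison of constants in Theorem 3.

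Fix $0<c_1<c_2$ and let $\mathcal K=\{k:c_1m<k\le c_2m\}$. For $k\in\mathcal K$, let $d_k$ be the minimax rule for $N(b,\sigma_k^2)$ with $|b|\le\tau_k$. It is odd and bounded by $\tau_k\asymp\sigma_k$. Its derivatives are scaled posterior cumulants, so $\|d_k^{(j)}\|_\infty=O(\sigma_k^{1-j})$ for $j\le3$.

In this subsection the subscript $k$ refers to the single direction $\widetilde\phi_k$. Thus $U_k,\zeta_k,\zeta_k'$ are the coordinates of $\check\gamma,\zeta,\zeta'$ along $\widetilde\phi_k$, and
$$v_k=\langle\widetilde\phi_k,A^{-1}SA^{-1}\widetilde\phi_k\rangle\le\bar v_k=\langle\widetilde\phi_k,A^{-1}\widetilde\phi_k\rangle .$$
With independent standard normal variables $W_k$, define
$$
B^*=\Pi_T\Big[\sum_{k\le c_1m}U_k\widetilde\phi_k+\sum_{k\in\mathcal K}d_k\big(U_k+(\sigma_k^2-v_k)_+^{1/2}W_k\big)\widetilde\phi_k\Big].
$$
Averaging over the $W_k$ removes the randomization without increasing the risk. The law of $B^*$ does not depend on the signs of the $\widetilde\phi_k$, so we choose them as in Lemma 5.

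Apply Lemma 4 with $t=(8R)^{-1}(2c_2m)^{-\alpha}$ and $D=2$. Because $\alpha>1$, the quantities $T^2P((\Omega_0\cap\Omega_1)^c)$, $EY_0$ and $\ell^2EY_1$ are all $o(\rho_n)$. We may therefore work on $\Omega_0\cap\Omega_1$. There the min–max principle gives $\theta_k/3\le\widetilde\theta_k\le2\theta_k$ for $k\le2c_2m$. For these $k$ we have $g_t(\widetilde\theta_k)=g_t(\theta_k)=1$. By Lemma 2 and (5),
$$
\sum_{k\le c_2m}\zeta_k'^2\le\|A^{-1/2}g_t(\widetilde K)\|^2\,\|A^{1/2}\zeta'\|^2\le C\ell^2\Big(\frac1{nt}+Y_1\Big), \tag{7}
$$
which has expectation $o(\rho_n)$.

*Step 1: coordinates outside $\mathcal K$.* Put $t_1=(6R)^{-1}(c_1m)^{-\alpha}$ and $t_2=2R(c_2m)^{-\alpha}$. Then
$$
\sum_{k\le c_1m}\bar v_k\le\|A^{-1/2}g_{t_1}(\widetilde K)\|_{\rm HS}^2\le Cc_1^{1+\alpha}\rho_n+2Y_1 .
$$
The part of $B$ orthogonal to $\{\widetilde\phi_k:k\le c_2m\}$ has squared norm at most
$$
\|B-g_{t_2}(\widetilde K)B\|^2\le Cc_2^{1-2\beta}\rho_n+CY_0 .
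$$
Here $C$ does not depend on $c_1,c_2$. By (7) and $\operatorname{var}(\zeta_k\mid\mathcal A)\le2\bar v_k$, these coordinates contribute at most
$$C(c_1^{1+\alpha}+c_2^{1-2\beta})\rho_n+o(\rho_n).$$

*Step 2: two approximations on $\mathcal K$.* We claim that
$$
\sum_{k\in\mathcal K}E(\widetilde b_k-b_k)^2=o(\rho_n),\qquad \sum_{k\in\mathcal K}E\big[(\bar v_k-\sigma_k^2)_+1_{\Omega_0\cap\Omega_1}\big]=o(\rho_n). \tag{8}
$$
Since $p>2$, Lemma 5 gives $\max_{k\in\mathcal K}E\|\widetilde\phi_k-\phi_k\|^2=o(1)$.

For the first claim, use the identity in Lemma 5 and put $t_3=2R(c_1m)^{-\alpha}$. Indices $j$ with $\theta_j<2t_3$ have $b_j^2=O(\rho_n/m)$, so they contribute $o(\rho_n)$. The other $j$ lie outside $\mathcal K$ and have $g_{t_3}(\theta_j)=1$. On $\Omega_1$ we have $g_{t_3}(\widetilde\theta_k)=0$ for $k\in\mathcal K$. For these $j$, therefore, the sum $\sum_{j,k}b_j^2\langle\widetilde\phi_k,\phi_j\rangle^2$ is at most $R^2Y_0$ on $\Omega_1$, and at most $\|B\|^2$ otherwise. Its expectation is $o(\rho_n)$.

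For the second claim, write
$$
\widetilde\phi_k-\phi_k=g_t(K)(\widetilde\phi_k-\phi_k)+\{g_t(\widetilde K)-g_t(K)\}\widetilde\phi_k .
$$
By (5) and Lemma 4, $\sum_{\mathcal K}\|A^{-1/2}(\widetilde\phi_k-\phi_k)\|^2$ has expectation $o(\rho_n)$ on $\Omega_0\cap\Omega_1$. By (3), (4) and Lemma 1(iii),
$$\sum_{k\in\mathcal K}(\|A^{-1/2}\phi_k\|^2-\sigma_k^2)_+=o(\rho_n).$$
The Cauchy–Schwarz inequality now gives (8).

*Step 3: normal approximation.* We have $U_k=\widetilde b_k+\zeta_k+\zeta_k'$. The rules $d_k$ are uniformly Lipschitz. By (7) and (8), we may replace $\widetilde b_k$ by $b_k$ and discard $\zeta_k'$, at a total cost $o(\rho_n)$. It remains to bound
$$E\big[\varphi_k\big(\zeta_k+(\sigma_k^2-v_k)_+^{1/2}W_k\big)\mid\mathcal A\big],\qquad \varphi_k(z)=(d_k(b_k+z)-b_k)^2 .$$
Note that $\|\varphi_k^{(j)}\|_\infty=O(\sigma_k^{2-j})$ for $j\le3$.

If $\bar v_k>2\sigma_k^2$, this expectation is at most $4\tau_k^2\le C(\bar v_k-\sigma_k^2)$. Otherwise write $\zeta_k=\sum_ic_{ik}\varepsilon_i$, where $c_{ik}=\chi_i\langle A^{-1}\widetilde\phi_k,x_i\rangle$. Then
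$$\sum_ic_{ik}^2\le L\bar v_k,\qquad |c_{ik}|\le T(\bar v_k/\ell)^{1/2}.$$
Replace the $\varepsilon_i$, one at a time, by normal variables with the same variances. By a third-order Taylor expansion and (2), this changes the expectation by at most $L^{O(1)}\ell^{-1/2}\sigma_k^2=o(\sigma_k^2)$.

The resulting normal variable has variance within $(\bar v_k-\sigma_k^2)_++\delta\bar v_k$ of $\sigma_k^2$, and $\varphi_k''$ is bounded. In both cases, then, the expectation is at most
$$
\sigma_k^2\,\nu(\tau_k/\sigma_k)+o(\sigma_k^2)+C(\bar v_k-\sigma_k^2)_+ .
$$
By (3) and (8), the coordinates in $\mathcal K$ contribute at most
$$\rho_n\int_{c_1}^{c_2}x^\alpha\nu(x^{-p/2})\,dx+o(\rho_n).$$
Let $c_1\to0$ and $c_2\to\infty$. ∎

## 5. Proofs of the lower bounds

Let $f^\circ\in\mathcal F_*$ attain $r_*$, and mark its parameters with a circle. Given $\eta\in(0,1/4)$ and $k_0$, we form a submodel as follows.

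- Keep the intercept and the eigenfunctions of $f^\circ$. Let $\mu$ be the projection of $\mu^\circ$ on $\operatorname{span}\{\phi_k:k\le k_0\}$.
- For $k\le k_0$, put $\theta_k=\theta_k^\circ$ and $b_k=(1-\eta)b_k^\circ$. The other eigenvalues satisfy (K) and may depend on $n$.
- For $k$ in a set $\mathcal K\subset(c_1m,c_2m]$, put $b_k=s_kw_k$, with independent $w_k\sim\pi_k$. The $\pi_k$ come from a fixed finite list of finitely supported priors.
- All other $b_k$ vanish.

Let $\mathcal B(\pi,v)$ be the Bayes risk for estimating $w\sim\pi$ from $N(w,v)$. It is continuous and nondecreasing in $v$.

**Lemma 7.** *Given $\eta_0>0$ and the list of priors, one can choose $\eta$ and $k_0$ so that, for large $n$, the Bayes risk for $B$ in this submodel is at least*
$$\sum_{k\in\mathcal K}s_k^2\{\mathcal B(\pi_k,1)-\eta_0\}.$$

*Proof.* To bound the risk in coordinate $k$, reveal all the other coefficients. Then
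$$\lambda=\lambda'+w\xi/\sqrt{nr_*},$$
where $\xi=\langle X,\phi_k\rangle/\sqrt{\theta_k}$ is standard normal and independent of $\lambda'$. The variable $\lambda'$ is $N(\bar a',\kappa'^2+O(m/n))$, where $\bar a'$ and $\kappa'$ depend only on $f^\circ$, $\eta$ and $k_0$.

With $\varepsilon_i'=y_i-\dot\psi(\lambda_i')$, the log-likelihood ratio of $w$ against $0$ is
$$
\frac w{\sqrt{nr_*}}\sum_i\varepsilon_i'\xi_i-\frac{w^2}{nr_*}\sum_i\xi_i^2\int_0^1(1-u)\,\ddot\psi\Big(\lambda_i'+\frac{uw\xi_i}{\sqrt{nr_*}}\Big)du . \tag{9}
$$
Let $r'$ be the mean of $\ddot\psi$ under $N(\bar a',\kappa'^2)$. We claim that, for large $k_0$, we have $r'\le(1+O(\eta))r_*$. We also claim that, in probability under $w=0$, the average $n^{-1}\sum\varepsilon_i'^2$ tends to $r'$ and the second term of (9) tends to $-w^2r'/(2r_*)$.

Let $N(\bar a,\kappa^2)$ be the law of $\lambda$ under $f^\circ$. If $\kappa=0$, then $B^\circ=0$ and $r'=r_*$. All arguments of $\ddot\psi$ in (9) then tend to $\bar a$ in probability, uniformly in $i$. The claims follow from Chebyshev's inequality, applied conditionally on the curves for the first average.

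Suppose $\kappa>0$. For large $k_0$ we have $|\bar a'-\bar a|=O(\eta)$ and $(1-2\eta)\kappa\le\kappa'\le(1-\eta)\kappa$. The ratio of the $N(\bar a',\kappa'^2)$ density to the $N(\bar a,\kappa^2)$ density is then at most
$$
\frac\kappa{\kappa'}\exp\Big\{\frac{(\bar a-\bar a')^2}{2(\kappa^2-\kappa'^2)}\Big\}=1+O(\eta),
$$
which bounds $r'$.

Each argument $\lambda''$ of $\ddot\psi$ in (9) is normal with mean $\bar a'$, and its standard deviation tends to $\kappa'<\kappa$. Its density, multiplied by $1+\lambda''^2$, is therefore bounded by a fixed multiple of the $N(\bar a,\kappa^2)$ density. Under the latter, $\ddot\psi$ is integrable. Moreover $\xi^2\le C(1+\lambda''^2)+\xi'^2$, for a standard normal $\xi'$ independent of $\lambda''$. Hence the variables $\xi^2\ddot\psi(\lambda'')$ are uniformly integrable. The same domination applies to $\varepsilon_i'^2$. The weak law of large numbers for uniformly integrable arrays proves the claims.

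Under $w=0$, the first term of (9) is exactly normal given the $\varepsilon_i'$. The likelihood ratios $\mathcal L_w$ therefore converge jointly in law to those of the experiment $N(w,r_*/r')$. The Bayes risk for $w$ is
$$E_0\min_d\sum_w\pi_k(w)\mathcal L_w(d-w)^2 .$$
By Fatou's lemma it is at least $\mathcal B(\pi_k,r_*/r')-o(1)$. This is uniform in $k$ and in the revealed coefficients, since the argument applies along any sequence of them. Finally, take $\eta$ small. ∎

*The lower bound in Theorem 3.* For $k>k_0$ take
$$\theta_k=\frac\alpha R\sum_{j\ge k}j^{-\alpha-1}\sim R^{-1}k^{-\alpha}.$$
These are the smallest values that (Sp) allows, so $\theta_k\le\theta_k^\circ$, and the whole spectrum satisfies (K) and (Sp). Also $s_k\sim\sigma_k$.

Partition $(c_1,c_2]$ into finitely many cells $(u,v]$. When $k/m\in(u,v]$, let $\pi_k$ be least favourable for $|w|\le v^{-p/2}$. By (3), $|b_k|\le\tau_k$, so the prior is supported on $\mathcal F_{\rm sp}$. Lemma 7, with $\eta_0\to0$, gives
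$$
\liminf_n\rho_n^{-1}\mathcal R_n(\mathcal F_{\rm sp})\ge\sum_{\text{cells}}\nu(v^{-p/2})\int_u^vx^\alpha dx .
$$
Refine the partition, and let $c_1\to0$ and $c_2\to\infty$. ∎

*The lower bound in Theorem 2.* Fix finitely many disjoint intervals $(u,v]$ with $v\le R^{2/\alpha}u$. On each run $J=\{k:um<k\le vm\}$, set $\theta_k=R^{-1}(\min J)^{-\alpha}$. For the other $k>k_0$, set $\theta_k=R^{-1}k^{-\alpha}$. This sequence is nonincreasing and satisfies (K). By (3),
$$
s^2(J)\sim\rho_n(v-u)u^\alpha,\qquad \frac{\tau^2(J)}{s^2(J)}\to\omega:=\frac{\int_u^vx^{-2\beta}dx}{(v-u)u^\alpha}.
$$
On $J$, use a finitely supported prior $\pi$ with second moment less than $\omega$ and $\mathcal B(\pi,1)\ge\omega/(1+\omega)-\eta_0$. A fine discretization of a normal law with variance slightly below $\omega$ has these properties.

By Hoeffding's inequality, $\sum_Jb_k^2\le\tau^2(J)$ for every run, except with prior probability $O(e^{-cm})$. Since $K$ is scalar on $\operatorname{span}\{\phi_k:k\in J\}$, we may rotate these eigenfunctions to make $(b_k)_{k\in J}$ proportional to $(\tau_k)_{k\in J}$. Thus $f\in\mathcal F$ outside the exceptional set.

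All the slopes concerned lie in a fixed ball, onto which any estimator may be projected. The exceptional set therefore changes the Bayes risk by $O(e^{-cm})=o(\rho_n)$. Lemma 7, with $\eta_0\to0$, gives
$$
\liminf_n\rho_n^{-1}\mathcal R_n(\mathcal F)\ge\sum(v-u)u^\alpha\frac\omega{1+\omega}=\sum\Phi(u,v).
$$
Take the supremum over families of intervals. ∎

## 6. Proofs of technical lemmas

We use two known inequalities. First, for martingale differences in a Hilbert space and $q\ge2$, Burkholder's (1988) inequality and Minkowski's inequality give
$$
\Big\|\sum d_i\Big\|_{L^q}\le(q-1)\Big(\sum\|d_i\|_{L^q}^2\Big)^{1/2}. \tag{10}
$$
We take $q=\lceil4L\rceil$, so a variable exceeds $e$ times its $L^q$ norm with probability at most $n^{-4}$. By (2), the conditional $L^{2q}$ norm of $\chi_i\varepsilon_i$ is $L^{O(1)}$.

Second, let $V_i$ be independent, centred, self-adjoint operators with $\|V_i\|\le b$, $\|\sum EV_i^2\|\le\sigma^2$ and $\operatorname{tr}\sum EV_i^2\le k\sigma^2$. Then, for $z>0$,
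$$
P\Big\{\Big\|\sum V_i\Big\|>\sigma\sqrt{2z}+bz/3\Big\}\le\frac{2kz}{e^z-z-1}. \tag{11}
$$
For matrices this is Theorem 4 of Hsu, Kakade and Zhang (2011). Finite-dimensional compression extends it to operators.

### 6.1. Proof of Lemma 1

(i) Definition 1 implies
$$
E\langle x,g\rangle^4\le8M\langle\Gamma g,g\rangle^2 . \tag{12}
$$
Choose a constant $T_0$ with $P\{\|x\|>T_0\}\le1/(32M)$. By Cauchy–Schwarz, this event carries at most half of $E\langle x,g\rangle^2$. On its complement, $\chi=1$ and $\ddot\psi(\lambda)$ is bounded below. This gives the first two inequalities. Minimizing over the intercept gives the third.

(ii) On $\mathcal F_*$, the variable $\lambda$ is $N(\bar a,\kappa^2)$. The possible pairs are described by
$$|\bar a|\le R+R\Big(\sum b_k^2\Big)^{1/2},\qquad \kappa^2=\sum\theta_kb_k^2 .$$
The admissible sequences $(\theta_k,b_k)$ form a compact set in the product topology, and both sums are continuous on it. So the pairs $(\bar a,\kappa)$ form a compact set. By Fatou's lemma, $E\ddot\psi(\lambda)$ is lower semicontinuous there. It is positive, and it equals $\ddot\psi(0)$ at $(0,0)$.

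(iii) Put $w=\chi\ddot\psi(\lambda)\in[0,L]$ and $r_n=Ew$. Since $\chi\to1$ in probability, the same compactness and Fatou's lemma give $\liminf_n\inf_{\mathcal F_*}r_n\ge r_*$.

Let $\xi_k=\langle Z,\phi_k\rangle/\sqrt{\theta_k}$. Then $H=K^{1/2}GK^{1/2}$, where $G\ge cI$ has entries
$$
G_{jk}=E(w\xi_j\xi_k)-E(w\xi_j)E(w\xi_k)/r_n .
$$
The variables $\xi_k$, $(\xi_k^2-1)/\sqrt2$ and $\xi_j\xi_k$ for $j<k$ are orthonormal. Bessel's inequality gives $\|G-r_nI\|_{\rm HS}\le CL$, and hence $\|G^{-1}-r_n^{-1}I\|_{\rm HS}\le CL$.

For a positive invertible operator $O$,
$$
\langle v,O^{-1}v\rangle=\sup_g\{2\langle v,g\rangle-\langle Og,g\rangle\}. \tag{13}
$$
This formula yields $\langle\phi_k,(nH+I)^{-1}\phi_k\rangle\le(G^{-1})_{kk}/(n\theta_k)$. By Cauchy–Schwarz, the sum in (iii) is at most $o(\rho_n)+CLm^{\alpha+1/2}/n=o(\rho_n)$. ∎

### 6.2. Proof of Lemma 2

Put $u=\widehat\gamma-\gamma$, so $\|u\|\le2T$. Let $\widehat\Gamma=n_0^{-1}\sum_{i\le n_0}\chi_i\,x_i\otimes x_i$. Comparing the likelihoods at $\widehat\gamma$ and $\gamma$, and using (2), gives
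$$
\frac1{2L}\langle\widehat\Gamma u,u\rangle\le2T\Big\|n_0^{-1}\sum_{i\le n_0}\chi_i\varepsilon_ix_i\Big\| .
$$
By (10), the last norm and $\|\widehat\Gamma-E\widehat\Gamma\|_{\rm HS}$ are at most $L^{O(1)}n^{-1/2}$, except with probability $2n^{-4}$. Lemma 1(i) then gives
$$
\langle\Gamma u,u\rangle\le L^{O(1)}n^{-1/2}. \tag{14}
$$
Condition on a pilot sample for which (14) holds. By (2), (12) and Lemma 1(i), for every $g$,
$$
E\big[\chi\,|\ddot\psi(\widehat\lambda)-\ddot\psi(\lambda)|\,\langle x,g\rangle^2\big]\le CL\langle\Gamma u,u\rangle^{1/2}\langle\Gamma g,g\rangle\le L^{O(1)}n^{-1/4}\langle\bar Hg,g\rangle . \tag{15}
$$

Let $A_0=n_1\bar H+\ell I$. The summands of $A_0^{-1/2}SA_0^{-1/2}$ are positive, of rank at most one, and of norm at most $b=LT^2/\ell$. By (15), their means sum to at most $2I$. The same holds for $S^0$. Apply (11) to the centred summands, with $\sigma^2=2b$, $k=n$ and $z=5L$. Together with (15), this gives
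$$
\pm(S-n_1\bar H)\le\delta^2A_0,\qquad \pm(S^0-n_1\bar H)\le\delta^2A_0,
$$
except with probability $2n^{-3}$. Hence $A\ge(1-\delta^2)A_0$ and $\pm(S^0-S)\le\delta A$.

In (13) for $A_0$, drop the ridge term in the intercept and then maximize over the intercept. This gives $\langle v,A_0^{-1}v\rangle\le\langle v,(n_1H+\ell I)^{-1}v\rangle$ for $v\in L^2$, and (4) follows.

Taylor's formula gives
$$\dot\psi(\lambda_i)-\dot\psi(\widehat\lambda_i)=-\ddot\psi(\widehat\lambda_i)\langle x_i,u\rangle+\varsigma_i,$$
with $|\varsigma_i|\le L\langle x_i,u\rangle^2$ when $\chi_i=1$. Therefore
$$
\zeta'=A^{-1}\Big(\ell u+\sum_{i>n_0}\chi_i\varsigma_ix_i\Big),
$$
which is $\mathcal A$-measurable. Since $A\ge\ell I$ and $A\ge L^{-1}\sum_{i>n_0}\chi_i\,x_i\otimes x_i$,
$$
\|A^{1/2}\zeta'\|^2\le8T^2\ell+2L^3\sum_{i>n_0}\chi_i\langle x_i,u\rangle^4 .
$$
The terms of the last sum are independent and lie in $[0,16T^8]$. By (12) and (14), their means sum to at most $L^{O(1)}$. By Chernoff's bound, the sum is at most $L^{O(1)}$, except with probability $n^{-3}$. ∎

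### 6.3. Proof of Lemma 3

Fix a block and omit its index. Write $b=PB$, $z=P(\zeta+\zeta')$ and $U=b+z$.

*Step 1: the noise.* Condition on $\mathcal A$ and work on $\Omega_0$. We have $P\zeta=\sum c_i\varepsilon_i$ with $c_i=\chi_iPA^{-1}x_i$, and $\sum c_i\otimes c_i\le L\,PA^{-1}P$. The Gram matrix $G$ of the $c_i$ therefore satisfies $\|G\|_{\rm HS}^2\le L^2\bar v\omega$.

By Lemma 2, the conditional mean of $\|P\zeta\|^2$ is within $\delta\bar v$ of $v$. Its deviation from the mean is the sum of the martingale differences
$$G_{ii}(\varepsilon_i^2-E\varepsilon_i^2)+2\varepsilon_i\sum_{l<i}G_{il}\varepsilon_l .$$
Applying (10) to the inner sums and then to the outer sum bounds this deviation by $L^{O(1)}(\bar v\omega)^{1/2}$. Similarly, $\langle b,\zeta\rangle^2\le L^{O(1)}\omega\|b\|^2$. These bounds hold for all blocks at once, except with probability $2n^{-3}$.

Also $\|P\zeta'\|^2\le\omega\ell L^{O(1)}$ and $\omega\le\bar v$. Hence $|\|z\|^2-v|\le\delta\bar v+L^{O(1)}\{(\ell\bar v\omega)^{1/2}+\ell\omega\}$, and so
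$$
\big|\|z\|^2-v\big|\le\Delta,\qquad \langle b,z\rangle^2\le\delta\Delta\|b\|^2,\qquad \delta v\le\Delta/2 . \tag{16}
$$

*Step 2: a deterministic inequality.* Put $w=v+2\Delta$, $d=w-\|z\|^2\in[\Delta,3\Delta]$ and $\widehat h=(1-w/\|U\|^2)_+$. For $h\in[0,1]$,
$$
\|hU-b\|^2=\|b\|^2+\big\{(h^2-2h)\|U\|^2+2hw\big\}+2h(\langle b,z\rangle-d).
$$
The expression in braces is minimized at $\widehat h$. Thus
$$
\|\widehat hU-b\|^2\le\|hU-b\|^2+2(\widehat h-h)\langle b,z\rangle-2\widehat h\Delta+6h\Delta .
$$
Now use the three bounds
$$|\widehat h-h|\le\widehat h(1-h)+h(1-\widehat h),\qquad (1-\widehat h)\|b\|\le(1-\widehat h)\|U\|+\|z\|\le2\sqrt w,\qquad \delta w\le\Delta .$$
With (16), they give
$$
2(\widehat h-h)\langle b,z\rangle\le\delta(1-h)^2\|b\|^2+\widehat h\Delta+4h\Delta .
$$
Expanding the square and using (16) again gives
$$\|hU-b\|^2\le(1+\delta)(1-h)^2\|b\|^2+h^2v+2h\Delta .$$
Altogether,
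$$
\|\widehat hU-b\|^2\le(1+2\delta)(1-h)^2\|b\|^2+h^2v+12h\Delta .
$$
Sum over the blocks, add the component of $B$ in the kernel of $\widetilde K$, and use $v\le\bar v$. The projection $\Pi_T$ does not increase the error. ∎

### 6.4. Proof of Lemma 4

The variance formula for a sample covariance and Definition 1 give
$$
E\langle\phi_j,(\widetilde K-K)\phi_k\rangle^2\le C\theta_j\theta_k/n . \tag{17}
$$
Hence $\mathcal E_s=\|(K+t)^{-1/2}(\widetilde K-K)(K+s)^{-1/2}\|_{\rm HS}$ satisfies $E\mathcal E_s^2\le C\mathcal N(t)\mathcal N(s)/n$. Let $\Omega_1=\{\mathcal E_t\le1/2\}$. The probability bound and the operator inequalities follow at once.

For a $(t,D)$-filter and $\theta,\theta'\ge0$,
$$
|h(\theta')-h(\theta)|\le2D\Big|\log\frac{\theta'+t}{\theta+t}\Big|\le\frac{2D|\theta'-\theta|}{\sqrt{(\theta'+t)(\theta+t)}} .
$$
In complete eigenbases of the two operators,
$$\langle\widetilde\phi_j,\{h(\widetilde K)-h(K)\}\phi_k\rangle=\{h(\widetilde\theta_j)-h(\theta_k)\}\langle\widetilde\phi_j,\phi_k\rangle,$$
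and the same identity holds with $h$ replaced by the identity function. Square and sum, using $(\widetilde K+t)^{-1}\le2(K+t)^{-1}$ on $\Omega_1$. This gives
$$
\|h(\widetilde K)-h(K)\|_{\rm HS}^2\le8D^2\mathcal E_t^2,\qquad \|\{h(\widetilde K)-h(K)\}(K+s)^{-1/2}\|_{\rm HS}^2\le8D^2\mathcal E_s^2/t .
$$
Take $Y_0=8D^2\mathcal E_t^2$ and, in view of (4), $Y_1=C\mathcal E_{1/n}^2/(nt)$. Finally, $\mathcal N(1/n)\le Cn^{1/\alpha}$. ∎

### 6.5. Proof of Lemma 5

The distance from $\theta_k$ to the rest of the spectrum is at least $\omega=(\alpha/R)k^{-\alpha-1}$. Put
$$W=\max(|K-\theta_k|,\omega)^{-1/2},\qquad \mathcal E=\|W(\widetilde K-K)W\| .$$
By (17) and (1),
$$
E\mathcal E^2\le\frac Cn\Big(\sum_j\frac{\theta_j}{\max(|\theta_j-\theta_k|,\omega)}\Big)^2\le\frac{Ck^2L^2}n .
$$
Indeed, the terms of the sum are $O(1)$ for $j\le k/2$, are $O(k/(1+|j-k|))$ for $k/2<j\le2k$, and are $O((k/j)^\alpha)$ for $j>2k$.

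On the circle $|z-\theta_k|=\omega/2$, the inverse of $W(K-z)W$ has norm at most $2$. Suppose $\mathcal E\le1/4$. Then no eigenvalue of $K+s(\widetilde K-K)$ meets the circle for $0\le s\le1$, so the circle encloses $\widetilde\theta_k$ and no other eigenvalue of $\widetilde K$. On the circle, the two resolvents differ by at most $8\mathcal E/\omega$. Cauchy's formula bounds the difference of the eigenprojections by $4\mathcal E$, so $\|\widetilde\phi_k-\phi_k\|\le6\mathcal E$. If $\mathcal E>1/4$, this last bound is trivial.

Almost surely, $\widetilde\theta_k$ is simple and $\langle\widetilde\phi_k,\phi_k\rangle\ne0$. For $j\ne k$, the reflection $\phi_j\mapsto-\phi_j$ preserves the Gaussian law of $Z$. It changes the sign of the $j$th coordinate of $\widetilde\phi_k-\phi_k$ and leaves the others unchanged. All cross terms in $E\langle B,\widetilde\phi_k-\phi_k\rangle^2$ therefore vanish. ∎

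### 6.6. Proof of Lemma 6

Monotonicity is clear. Bound $\Phi(u,v)$ by $\int_u^vx^\alpha dx$ when $u\le1$, and by $\int_u^vx^{-2\beta}dx$ otherwise. This shows that $\mathsf C$ is finite. The single interval with $u=\Lambda^{-1/p}$ and $v=\Lambda u$ gives $\mathsf C(\Lambda)\ge c\Lambda^{(2\beta-1)/p}$ for $\Lambda\ge2$.

For $0<s<1$ we have $\Phi(u,u+s(v-u))\ge s\Phi(u,v)$. Hence
$$\mathsf C(\Lambda')\le\frac{\Lambda'-1}{\Lambda-1}\,\mathsf C(\Lambda)\qquad\text{for }\Lambda'>\Lambda,$$
which proves continuity. Fine partitions give
$$\mathsf C(\Lambda)\ge\int_0^\infty\frac{x^\alpha}{1+x^p}\,dx=\mathsf C_0 .$$

For the reverse inequality, put $c(x)=1/(1+x^p)$. Then
$$
\Phi(u,v)=\min_{c}\int_u^v\{(1-c)^2x^{-2\beta}+c^2u^\alpha\}\,dx .
$$
Choose $c=c(u)$ and write $z=u/x$. Completing the square shows that the integrand is
$$
\frac{x^\alpha}{1+x^p}+\{c(u)-c(x)\}^2(x^{-2\beta}+x^\alpha)-c(u)^2x^\alpha(1-z^\alpha).
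$$
The middle term is at most $c(u)^2x^\alpha(1-z^p)^2$, and $1-z^p\le(p/\alpha)(1-z^\alpha)$. If $1-\Lambda^{-\alpha}\le\alpha^2/p^2$, the last two terms therefore have a nonpositive sum. Thus $\Phi(u,v)\le\int_u^vx^\alpha(1+x^p)^{-1}dx$, and $\mathsf C(\Lambda)=\mathsf C_0$. ∎
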